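# Two-dimensional solitary pulses stabilized by filtering at any detuning in parametrically driven complex Ginzburg-Landau equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two parametrically driven two-dimensional Ginzburg-Landau equations are considered: the diffractive-diffusive cavity model, in which Sakaguchi and Malomed found stable "light bullets" by simulations, and its isotropic counterpart. We prove that both have exponentially localized, nonlinearly asymptotically stable pulses at every detuning $k>0$, once the ratio $|\beta|$ of anomalous dispersion to filtering exceeds $C(k^3+1/k)$. This includes arbitrarily weak loss, at which the soliton of the equation without filtering is unstable. The stability region in the three-dimensional parameter space is bounded by a fold surface and a Hopf surface, and both are found in an explicit asymptotic form. At large $k$ the two surfaces meet at $|\beta|\approx Nk^3/(4M)$, where $N$ and $M$ are the norm and second moment of the Townes soliton. The exponent 3 is therefore sharp for this family of pulses. The proofs use no numerical input.

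## 1. Introduction

In two dimensions (2D), the cubic nonlinear Schrödinger (NLS) equation has no stable solitary pulses. Its ground state, the Townes soliton, can be made to collapse or spread out by arbitrarily small perturbations. A basic question about complex Ginzburg-Landau (CGL) models of optical cavities is whether loss and an external pump can remove this instability while the nonlinearity remains purely cubic.

Sakaguchi and Malomed [1] introduced driven CGL models with diffraction in one direction and both dispersion and filtering in the other. Their simulations produced stable 2D pulses in a region between two surfaces in the parameter space. The existence of the pulses, their stability, and both surfaces were obtained only numerically.

More is known about the parametrically driven damped NLS equation, which has no filtering. Its 1D solitons were analyzed in Ref. [2]. Its 2D solitons are rescaled Townes solitons, and Barashenkov, Alexeeva and Zemlyanaya [3] found that strong loss stabilizes one of them. According to their computations, the ratio of loss to detuning must exceed $1.006$ [3,4]. Carreño-Navas [5] recently proved, in any dimension, that the other soliton is unstable and that angular harmonics $l\ge2$ cause no instability. The oscillatory stability boundary is computed numerically in that work too. This mechanism cannot account for the parametrically driven examples of Ref. [1], in which the ratio is $1/1.3$.

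For the isotropic equation with diffusion, McQuighan and Sandstede [6] proved that small-amplitude radial pulses exist near the instability threshold of the zero state. Arrest of collapse by weak CGL terms was derived formally in Ref. [7]. Fold and Hopf curves of 2D pulses that approach each other were observed numerically in a directly forced cavity [8]. We know of no earlier proof that either equation studied below has a stable 2D pulse.

Here we give such a proof for weak filtering and every ratio of loss to detuning, and we calculate the boundaries of the stability region. The general scheme, which combines continuation from an NLS soliton, a reduced eigenvalue equation, and resolvent bounds, is familiar in 1D; see, e.g., Bengel [9]. The new difficulty in 2D is the fourfold zero eigenvalue that the Townes soliton has among radial perturbations. We determine how the filter splits it, uniformly in the loss, and prove an inequality for the Townes profile which shows that no detuning is left out.

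Section 2 presents the models and the required properties of the Townes soliton. The results are stated and proved in section 3, and section 4 concludes the paper.

## 2. The driven models

### 2.1 The parametric drive

The diffractive-diffusive model of Ref. [1] is

$$iu_z+\tfrac12u_{xx}-\left(\tfrac i2+\beta\right)u_{tt}+\tfrac12|u|^2u=(k-i)u+\gamma u^*,\qquad (x,t)\in\mathbb R^2. \tag{1}$$

Here $k>0$ is the detuning, $\gamma>0$ is the gain, and we take anomalous dispersion, $\beta<0$. Since the loss equals 1, large $k$ means relatively weak loss. The isotropic model of Ref. [1] is

$$iu_z+\left(\tfrac12-iD\right)\nabla^2u+\tfrac12|u|^2u=(k-i)u+\gamma u^*,\qquad D>0. \tag{2}$$

Everything below also holds for Eq. (2), with $|\beta|$ standing for $1/(8D)$.

In Eq. (1), set $X_1=\sqrt{2k}\,x$, $X_2=\sqrt{k/|\beta|}\,t$ and $\mathcal D=\partial_2^2$. In Eq. (2), multiply both coordinates by $\sqrt{2k}$ and set $\mathcal D=\Delta/2$, where $\Delta=\partial_1^2+\partial_2^2$. To treat all $k$ at once, define

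$$g=(1+k^2)^{-1/2},\qquad s=kg,\qquad \delta=s^2=1-g^2,\qquad \epsilon=\frac1{2s|\beta|}.$$

We substitute

$$u=\sqrt{2k}\,e^{i\theta}(a+isb),\qquad \zeta=ksz,\qquad \gamma e^{-2i\theta}=km+i(1+ksq),$$

with real fields $a,b$ and real constants $\theta,m,q$. Both models become

$$\begin{aligned}a_\zeta&=(S-m)b+(q+\epsilon\mathcal D)a,\\ \delta b_\zeta&=-(S+m)a-2gb-\delta(q-\epsilon\mathcal D)b,\end{aligned}\qquad S=-\Delta+1-a^2-\delta b^2. \tag{3}$$

The gain is recovered from

$$\gamma^2=1+k^2\left(m^2+2gq+\delta q^2\right). \tag{4}$$

### 2.2 The Townes soliton

Let $Q(r)$, $r=|X|$, be the positive decaying solution of $-\Delta Q+Q=Q^3$. We use the bilinear pairing $\langle f,h\rangle=(2\pi)^{-1}\int fh\,d^2X$, the corresponding norm, and the notation

$$L_-=-\Delta+1-Q^2,\qquad L_+=L_--2Q^2,\qquad \Lambda=1+r\partial_r,\qquad N=\|Q\|^2,\qquad M=\|rQ\|^2.$$

The following facts are classical [10–12].

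- $L_-\ge0$, and its kernel is spanned by $Q$.
- $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\partial_2Q$. In particular, the radial function $\rho=L_+^{-1}(r^2Q)$ is well defined.
- The inequality $\langle f^2,f^2\rangle\le(2/N)\|f\|^2\|\nabla f\|^2$ holds for real $f\in H^1$. Taking a Gaussian gives $N\le2$.
- With positive constants $c,C$,

$$\begin{aligned}\langle L_+A,A^*\rangle&\ge c\|A\|_{H^1}^2-C\Big(|\langle A,Q\rangle|^2+|\langle A,r^2Q\rangle|^2+\sum_j|\langle A,X_jQ\rangle|^2\Big),\\ \langle L_-B,B^*\rangle&\ge c\|B\|_{H^1}^2-C|\langle B,\rho\rangle|^2.\end{aligned} \tag{5}$$

Direct calculation, and differentiation of the equation for $\omega Q(\omega r)$ with respect to $\omega$, give

$$\begin{gathered}L_+Q=-2Q^3,\qquad L_+\Lambda Q=-2Q,\qquad L_+\Lambda^2Q=6Q(\Lambda Q)^2-4\Lambda Q-4Q,\\ L_\pm(r^2h)=r^2L_\pm h-4\Lambda h,\qquad L_-(X_jQ)=-2\partial_jQ.\end{gathered} \tag{6}$$

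The Pohozaev identities $\|\nabla Q\|^2=N$ and $\langle Q^3,Q\rangle=2N$, together with integration by parts, yield

$$\langle Q,\Lambda Q\rangle=\langle r^2Q^3,\Lambda Q\rangle=0,\qquad \langle Q^3,\Lambda Q\rangle=N,\qquad \langle r^2Q,\Lambda Q\rangle=-M. \tag{7}$$

Now pair $L_+(r^2Q)$ and $L_+\Lambda^2Q$ with $\Lambda Q$. Also pair $L_-Q=0$ with $r^2Q$, using $\|rQ'\|^2=\|\Lambda Q\|^2+N$. The results are

$$\|\Lambda Q\|^2=\langle Q,(\Lambda Q)^3\rangle=\tfrac12M,\qquad \langle r^2Q^3,Q\rangle=\tfrac32M-N. \tag{8}$$

We shall need two functions orthogonal to $Q$,

$$f_1=\tfrac12(1+\Delta)Q=Q-\tfrac12Q^3,\qquad f_2=(r^2-M/N)Q.$$

By Eqs. (6)–(8), $L_+^{-1}f_1=\frac14Q-\frac12\Lambda Q$, and

$$\langle f_1,\Lambda Q\rangle=-\tfrac N2,\quad \langle f_1,r^2Q\rangle=\tfrac M4+\tfrac N2,\quad \langle f_1,r^2\Lambda Q\rangle=-M,\quad \langle f_1,\rho\rangle=\tfrac34M. \tag{9}$$

The problem $L_-\phi=-f_1$, $\langle\phi,Q\rangle=0$, which determines the chirp produced by the filter, can be solved in closed form. Put

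$$n(r)=\int_0^rQ^2(r')\,r'dr',\qquad I=\int_0^\infty(N-n)^2\,r\,dr=\int r^2(N-n)\,dn.$$

We have $L_-(nQ)=-(rQ)^{-1}(r^2Q^4)'=2Q^3-4Q^2\Lambda Q$ and $L_-\Lambda Q=2Q^2\Lambda Q-2Q$. Hence

$$\phi=\tfrac12\Lambda Q+\tfrac14\left(n-\tfrac N2\right)Q,\qquad \langle\phi,r^2Q\rangle=-\tfrac12M+\tfrac18MN-\tfrac14I. \tag{10}$$

The stability region will be expressed through two numbers,

$$\kappa_0=\frac{\langle f_2,L_+^{-1}f_2\rangle}{2M},\qquad \kappa_1=\frac12+\frac M2-\frac{3M}{4N}-\frac IN.$$

They satisfy

$$\kappa_0\ge\tfrac12,\qquad \kappa_0-\kappa_1\ge\tfrac14. \tag{11}$$

To prove this, let $f$ be radial and orthogonal to $Q$. Then $L_+^{-1}f$ is orthogonal to $Q$ with respect to the quadratic form of $L_+$. That form is negative on $Q$ and has only one negative direction, so $\langle f,L_+^{-1}f\rangle\ge0$. The Cauchy-Schwarz inequality therefore applies to $f_1$ and $f_2$:

$$\langle f_2,L_+^{-1}f_2\rangle\ge\frac{\langle f_2,L_+^{-1}f_1\rangle^2}{\langle f_1,L_+^{-1}f_1\rangle}=\frac{(M/2)^2}{N/4}.$$

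Thus $\kappa_0\ge M/(2N)$. Next, $N=-\langle Q,rQ'\rangle\le\sqrt{MN}$ gives $M\ge N$. Also, $N^2=2\int(N-n)Q^2r\,dr\le2\sqrt{2NI}$ gives $I\ge N^3/8$. Since $N\le2$,

$$\kappa_1-\frac M{2N}=\frac12+\frac MN\left(\frac N2-\frac54\right)-\frac IN\le-\frac34+\frac N2-\frac{N^2}8=-\frac14-\frac{(N-2)^2}8.$$

Both inequalities (11) follow.

## 3. Analytical results

### 3.1 The stability region

We call a pulse *stable* if every solution that starts sufficiently close to it in $H^2(\mathbb R^2)$ exists for all $z>0$, stays close, and converges exponentially in $H^2$ to a translate of the pulse. No symmetry is imposed on the perturbation. We call a pulse *unstable* if its linearization has an eigenvalue with positive real part. Unless $k$ is said to be fixed, all constants, including those in $O(\cdot)$ and $\lesssim$, are independent of $k,\beta,\gamma$.

**Theorem.** *There is a constant $C$ such that the following holds for all $k>0$ and $\beta\le-C(k+1/k)$.*

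*(a) There is a threshold $\gamma_F(k,\beta)$, with*

$$\gamma_F^2=1+\frac k{2|\beta|}+O\!\left(\frac{1+k^2}{\beta^2}\right), \tag{12}$$

*such that for $\gamma_F^2<\gamma^2<\gamma_F^2+k^2/C$, Eq. (1) has two exponentially localized stationary pulses $u_\pm$. They merge in a fold at $\gamma=\gamma_F$. The pulse $u_-$ is unstable.*

*(b) For $\gamma$ in this interval, put*

$$w=8|\beta|\sqrt{\gamma^2-\gamma_F^2},\qquad \eta=\frac{(1+k^2)^2}{2k|\beta|},\qquad \Theta=\frac{k^2-\kappa_1-w(k^2-\kappa_0)}{1+k^2}.$$

*Then $u_+$ is stable if $\Theta>C\eta(1+w)^2$, and unstable if $\Theta<-C\eta(1+w)^2$.*

*(c) For $k\ge C$ and $\gamma$ in the same interval, $u_+$ is stable if*

$$w+\frac{Nk^3}{4M|\beta|}<1-\frac Ck, \tag{13}$$

*and unstable if the left-hand side exceeds $1+C/k$.*

Part (b) yields stable pulses at every detuning. Indeed,

$$(1+k^2)\Theta=(\kappa_0-\kappa_1)+(1-w)(k^2-\kappa_0).$$

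By (11), $\Theta$ is bounded below by a positive absolute constant in the two ranges

$$0<w\le\tfrac12\quad(k^2\ge\kappa_0),\qquad\qquad 1\le w\le2\quad(k^2\le\kappa_0). \tag{14}$$

Consequently, **there is a constant $C'$ such that, for every $k>0$ and every $\beta\le-C'(k^3+1/k)$, the pulse $u_+$ is stable throughout the gain interval (14).** By part (c), the power $k^3$ cannot be lowered for this family.

For fixed $k>\sqrt{\kappa_0}$ we shall also locate the right boundary. There is a $\gamma_0(k)>1$ such that, for all large $|\beta|$, the pulse $u_+$ is stable for $\gamma_F<\gamma<\gamma_H$ and unstable for $\gamma_H<\gamma<\gamma_0$, where

$$\gamma_H^2=\gamma_F^2+\frac1{64\beta^2}\left(\frac{k^2-\kappa_1}{k^2-\kappa_0}\right)^2+O(|\beta|^{-3}). \tag{15}$$

The stable interval shrinks to a point as the filtering is removed, so at these detunings the filter is the cause of the stability.

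In the proofs we write $\tau=\epsilon+|m|$ and assume

$$|m|\le\tau_0,\qquad 0<\epsilon\le\tau_0g, \tag{16}$$

with a small absolute constant $\tau_0$. The second condition is the hypothesis on $\beta$, because $\epsilon/g=(k+1/k)/(2|\beta|)$.

### 3.2 Two-dimensional pulses and the left boundary

We solve the stationary equations (3), supplemented by the phase condition $\langle a,b\rangle=0$, for the unknowns $(a,b,q)$. The fields are taken even in each coordinate. The equations are regarded as a map from $H^4$ to $H^2$, both spaces carrying the weight $\exp(\frac12\sqrt{1+r^2})$. The operator $-\Delta+1$ is an isomorphism between these spaces, and multiplication by $Q^2$ is compact.

At $m=\epsilon=0$ there is the solution $(Q,0,0)$, at which the derivative of the map is

$$(A,B,p)\mapsto\big(L_-B+pQ,\ -L_+A-2gB,\ \langle B,Q\rangle\big).$$

It is Fredholm of index zero. For an element of its kernel, pairing the first component with $Q$ gives $p=0$. Then $B=0$, and $A=0$ by parity. The derivative is thus invertible for every $g$ in the compact interval $[0,1]$. The implicit function theorem gives a solution that is analytic in $(m,\epsilon,g)$ for small $m,\epsilon$, uniformly in $g$.

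At $\epsilon=0$ this solution is $a=\sqrt{1+m}\,Q(\sqrt{1+m}\,r)$, $b=q=0$. Hence $b$ and $q$ are $O(\epsilon)$. Pairing the two stationary equations with $a$ and $b$, respectively, and adding gives $q\|a\|^2=-\epsilon\langle\mathcal Da,a\rangle+O(\epsilon^2)$. Therefore $q=\frac12\epsilon(1+m)+O(\epsilon^2)$, and Eq. (4) becomes

$$(\gamma^2-1)/k^2=m^2+g\epsilon(1+m)+O(\epsilon^2).$$

By analyticity, this expansion may be differentiated in $m$. Its right-hand side is strictly convex, with the minimum at

$$m_F=-\tfrac12g\epsilon+O(\epsilon^2).$$

Since $g\epsilon=1/(2k|\beta|)$, the minimal gain is given by Eq. (12). Put $\xi=m-m_F$, and let $u_+$ and $u_-$ be the pulses with $\xi>0$ and $\xi<0$. Then

$$\gamma^2-\gamma_F^2=k^2\xi^2[1+O(\epsilon^2)],\qquad w=\frac{4|\xi|}{g\epsilon}[1+O(\epsilon^2)],\qquad \eta=\frac\epsilon{g^3}. \tag{17}$$

This proves the existence statement in (a).

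We also need the pulse to first order in $(m,\epsilon)$. In both models, the angular average of $(\mathcal D+\frac12)Q$ is $f_1$. Expanding Eqs. (3), we find that the angular averages of the fields are

$$a_{\rm av}=Q+\tfrac12m\Lambda Q+g\epsilon\chi+O(\tau^2),\qquad b_{\rm av}=\epsilon\phi+O(\tau^2),\qquad L_+\chi=-2\phi. \tag{18}$$

### 3.3 Reduction of the stability problem

Let $\mathcal L$ be the linearization about the pulse, acting in $H^1\times H^1$ with domain $H^3\times H^3$. It generates a strongly continuous semigroup, being a bounded perturbation of the diffraction, dispersion and filtering terms. Up to an invertible constant matrix, $\lambda-\mathcal L$ equals

$$T(\lambda)\begin{pmatrix}A\\B\end{pmatrix}=\begin{pmatrix}S_+A+(\mu+\delta W-\delta\epsilon\mathcal D)B\\ (-\lambda+W+\epsilon\mathcal D)A+S_-B\end{pmatrix}, \tag{19}$$

where

$$\mu=\delta\lambda+2g,\qquad S_+=S+m-2a^2,\qquad S_-=S-m-2\delta b^2,\qquad W=q-2ab.$$

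The potentials $S_\pm-L_\pm$ are $O(\tau)$, and $W=O(\epsilon)$, uniformly in $X$ together with their first derivatives. As in Ref. [2], it is convenient to use the combination $\sigma=\lambda\mu$.

**Spectrum away from the origin.** Fix any $\lambda_0\in(0,1]$. We claim that, if $\tau_0$ is small enough,

$$\|T(\lambda)(A,B)\|_{H^1}\ge\epsilon\,\|(A,B)\|_{H^1}\qquad\text{for }\operatorname{Re}\lambda\ge0,\ |\lambda|\ge\lambda_0. \tag{20}$$

The constants in this argument may depend on $\lambda_0$. Suppose that $\|(A,B)\|_{H^1}=1$ and $\|T(\lambda)(A,B)\|_{H^1}<\epsilon$. Note that $|\mu|\ge\lambda_0/2$. For any fixed smooth decaying function $h$, Eq. (19) gives

$$\lambda\langle A,h\rangle=\langle B,L_-h\rangle+O(\tau),\qquad \mu\langle B,h\rangle=-\langle A,L_+h\rangle+O(\tau).$$

Apply these two relations alternately to $h=Q,\ \Lambda Q,\ r^2Q,\ \rho$. Then apply the second to $\partial_jQ$ and the first to $X_jQ$. By Eq. (6), all the projections of $A$ in (5) are $O(\tau/|\lambda|)$, and that of $B$ is $O(\tau/|\mu|)$. The real numbers $h_+=\langle S_+A,A^*\rangle$ and $h_-=\langle S_-B,B^*\rangle$ thus obey

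$$h_+\ge c\|A\|_{H^1}^2-C\tau^2/|\lambda|^2,\qquad h_-\ge c\|B\|_{H^1}^2-C\tau^2/|\mu|^2. \tag{21}$$

Next, pair the second row of (19) with $S_+A^*$, pair the complex conjugate of the first row with $S_-B$, and subtract. The cross terms cancel, leaving

$$\lambda h_++\mu^*h_-=-\epsilon\big[\langle\mathcal DA,\Delta A^*\rangle+\delta\langle\mathcal DB,\Delta B^*\rangle\big]+O(\epsilon). \tag{22}$$

The terms collected in $O(\epsilon)$ are bounded by the $H^1$ norms after one integration by parts. The square bracket is real and nonnegative by Plancherel's formula.

If $\operatorname{Re}\lambda\ge\lambda_0/2$, then $\operatorname{Re}\mu\ge\lambda_0/2$ as well. The real part of (22), combined with (21), gives $c-C\tau^2\le C\epsilon$, which is impossible.

If $0\le\operatorname{Re}\lambda<\lambda_0/2$, then $|\operatorname{Im}\lambda|\ge\lambda_0/2$, and the imaginary part of (22) gives $h_+=\delta h_-+O(\epsilon)$. By (21), $h_++h_-$ is bounded below by a positive constant. Hence $h_-\ge c$ and $h_+\ge-C\epsilon$. The real part of (22) now yields $2gc\le C\epsilon$, contrary to (16). This proves (20).

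The region in (20) is connected and contains large real $\lambda$, which lie in the resolvent set. Boundary points of the spectrum are approximate eigenvalues, and (20) excludes them. The whole region therefore lies in the resolvent set, and the resolvent is bounded there.

**Spectrum near the origin.** The operator $T$ preserves parity in each coordinate, so there are four classes of perturbations. In the class odd in both coordinates, $L_\pm$ are invertible. Hence so is $T(\lambda)$ for small $\lambda$ and $\tau$.

In the class even in both coordinates, consider the problem

$$T(\lambda)(A,B)=(0,\ \mathcal E\,Q/N),\qquad \langle B,Q\rangle=N, \tag{23}$$

for the unknowns $(A,B,\mathcal E)$. In the class odd in $X_j$ only, consider

$$T(\lambda)(A,B)=(\mathcal E_j\,\partial_jQ,\ 0),\qquad \langle A,\partial_jQ\rangle=\|\partial_jQ\|^2. \tag{24}$$

At $\lambda=m=\epsilon=0$, these bordered operators are invertible for all $g\in[0,1]$, by the same reasoning as in section 3.2. They remain invertible on a neighborhood of a small disk $|\lambda|\le\lambda_0$ when $\tau$ is small. The functions $\mathcal E$ and $\mathcal E_j$ are therefore analytic in $(\lambda,m,\epsilon,g)$. In each class, $T^{-1}$ is an analytic operator plus a nonvanishing analytic rank-one operator divided by the corresponding function. Thus the spectrum in the disk consists of the zeros of these functions, and a simple zero is an algebraically simple eigenvalue. We choose $\lambda_0$ small first, and $\tau_0$ afterwards.

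At $\epsilon=0$, Eq. (24) reduces to $(S_++\sigma S_-^{-1})A=\mathcal E_j\partial_jQ$, so $\mathcal E_j$ depends only on $\sigma$ and $m$. Translation invariance gives $\mathcal E_j=0$ at $\lambda=0$ for all values of the parameters. Consequently,

$$\mathcal E_j=\lambda\,[\mu\,d(\sigma,m)+O(\epsilon)],\qquad d(0,0)=\frac{\langle\partial_jQ,L_-^{-1}\partial_jQ\rangle}{\|\partial_jQ\|^2}>0.$$

For $\operatorname{Re}\lambda\ge0$ we have $|\mu|\ge2g$, so the bracket does not vanish, by (16). In the closed right half-plane, the odd classes contribute only the two translational zero modes.

**Nonlinear stability.** Suppose that $\mathcal E$ has no zero with $|\lambda|\le\lambda_0$ and $\operatorname{Re}\lambda\ge0$. On the spectral complement of the translational modes, the resolvent of $\mathcal L$ is then bounded in the closed right half-plane. For a strongly continuous semigroup in a Hilbert space, this implies exponential decay (the Gearhart-Prüss theorem [13]). The decay holds in $H^1$, hence in the domain $H^3$, and by interpolation in $H^2$.

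The space $H^2(\mathbb R^2)$ is an algebra, so the cubic term is smooth in it. Write a nearby solution as the pulse shifted by $y(\zeta)\in\mathbb R^2$, plus a remainder $v$ in the spectral complement. Projecting the equation gives

$$|y_\zeta|+\|v_\zeta-\mathcal Lv\|_{H^2}\le K\big(|y|+\|v\|_{H^2}\big)\|v\|_{H^2},$$

where $K$ depends on the pulse. For small initial data, Duhamel's formula and Gronwall's inequality show that $v$ decays exponentially, while $y$ stays small and converges exponentially. The pulse is therefore stable. It remains to locate the zeros of $\mathcal E$.

### 3.4 The eigenvalue equation for even perturbations

At $m=\epsilon=0$, the solution of Eq. (23) is radial and satisfies

$$A=-\mu R,\qquad R=L_+^{-1}B,\qquad (L_-+\sigma L_+^{-1})B=\mathcal E_0(\sigma)\,Q/N.$$

By Eq. (6), $B=Q-\frac18\sigma f_2+O(\sigma^2)$. The expression $\mathcal E_0=\langle(L_-+\sigma L_+^{-1})B,B\rangle$ is stationary under variations of $B$ orthogonal to $Q$. Substituting this approximation therefore causes an error of only $O(\sigma^4)$, and we obtain

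$$\mathcal E_0=-\frac M{16}\,\sigma^2\left[1-\tfrac12\kappa_0\sigma+O(\sigma^2)\right]. \tag{25}$$

To find the terms linear in $(m,\epsilon)$, differentiate Eq. (23) and pair the result with $(\lambda R,B)$. The variation of $(A,B)$ drops out, because $\langle B,Q\rangle$ is fixed. The first variation of $\mathcal E$ is then $\langle(\lambda R,B),\dot T(-\mu R,B)\rangle$, where $\dot T$ is the first variation of $T$.

Since $B$ and $R$ are radial, $\mathcal D$ may be replaced here by $\Delta/2$, and the fields by their averages (18). In particular, $W$ is replaced by $\epsilon(\frac12-2Q\phi)$. The result is

$$\mathcal E=\mathcal E_0(\sigma)+m\,\Xi_0(\sigma)+g\epsilon\,\Xi_1(\sigma)-\delta\epsilon\lambda\langle B,\Delta R\rangle+O(\tau^2), \tag{26}$$

where

$$\begin{aligned}\Xi_0&=-\langle B^2,1+Q\Lambda Q\rangle-\sigma\langle R^2,1-3Q\Lambda Q\rangle,\\ \Xi_1&=\langle\chi Q,\,6\sigma R^2-2B^2\rangle+4\langle\phi Q,BR\rangle-\langle B,(1+\Delta)R\rangle.\end{aligned}$$

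We evaluate these terms using

$$(B,R)=\left(1+\frac{M\sigma}{8N}\right)\left(Q-\frac\sigma8r^2Q,\ -\frac12\Lambda Q-\frac\sigma8\rho\right)+O(\sigma^2). \tag{27}$$

Equations (7) and (8) give

$$\langle B,\Delta R\rangle=\tfrac12N+O(\sigma),\qquad \Xi_0(0)=-2N,\qquad \Xi_0'(0)=-\tfrac14M-\tfrac18M+\tfrac38M=0.$$

Since $2Q^2\Lambda Q=L_-\Lambda Q+2Q$ and $\langle\phi,Q\rangle=0$,

$$\Xi_1(0)=\langle\chi,L_+Q\rangle-2\langle\phi,Q^2\Lambda Q\rangle+\langle f_1,\Lambda Q\rangle=0-\tfrac12N-\tfrac12N=-N.$$

Next, $\Xi_1'(0)=-\frac14M+t_1+t_2+t_3$. The first summand comes from the prefactor in (27), and the others come from the three terms of $\Xi_1$:

$$\begin{aligned}t_1&=\big\langle\chi,\tfrac32Q(\Lambda Q)^2+\tfrac12r^2Q^3\big\rangle=\tfrac14\big\langle\chi,L_+(\Lambda^2Q-r^2Q-2\Lambda Q)\big\rangle\\&=\big\langle\phi,-\tfrac12\Lambda^2Q+\tfrac12r^2Q+\Lambda Q\big\rangle,\\ t_2&=\big\langle\phi,\tfrac14r^2Q^2\Lambda Q-\tfrac12Q^2\rho\big\rangle,\\ t_3&=-\tfrac1{16}\langle r^2Q,(1+\Delta)\Lambda Q\rangle+\tfrac14\langle f_1,\rho\rangle=\tfrac3{16}M.\end{aligned}$$

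The first pairing in $t_3$ vanishes by (7), because $(1+\Delta)\Lambda Q=2\Lambda Q+2Q-3Q^2\Lambda Q$. By Eqs. (6) and (9), the other two terms combine into

$$t_1+t_2=\big\langle\phi,\ r^2Q+L_-\big(\tfrac18r^2\Lambda Q-\tfrac14r^2Q-\tfrac14\rho\big)\big\rangle=\langle\phi,r^2Q\rangle+\tfrac38M+\tfrac18N.$$

With Eq. (10), this gives

$$\Xi_1'(0)=\langle\phi,r^2Q\rangle+\tfrac5{16}M+\tfrac18N=\tfrac14N\kappa_1.$$

At $\lambda=0$, Eq. (26) now reads $\mathcal E=-2N\xi+O(\tau^2)$. In fact this value vanishes exactly at $\xi=0$. There $\partial_m\gamma=0$, so $\partial_mu$ is an even solution of the linearized stationary equation. It is nonzero because $\partial_m\|\nabla(a+isb)\|^2=N+O(\epsilon)$. By analyticity, the remainder at $\lambda=0$ is therefore $O(\tau|\xi|)$.

Set $E=-16\mathcal E/M$ and $c_0=8N/M$. Collecting the above results, we have, uniformly for $|\lambda|\le\lambda_0$ and for all $k$,

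$$E(\lambda)=\sigma^2\left[1-\tfrac12\kappa_0\sigma+O(\sigma^2)\right]+e_0+e_1\lambda+O(\tau|\lambda|^2), \tag{28}$$

$$e_0=4c_0\xi\,[1+O(\tau)],\qquad e_1=c_0\epsilon(\delta-\kappa_1g^2)+O(\tau^2). \tag{29}$$

The first term of (28) is independent of $\xi$ and $\epsilon$. We take $\lambda_0$ so small that its square bracket differs from 1 by at most $1/2$.

The function $E$ is real on the real axis. For $\xi<0$ we have $E(0)<0<E(\lambda_0)$, so $u_-$ has a positive eigenvalue. This completes the proof of (a).

### 3.5 The right boundary

Let $\xi>0$, and put $\lambda=g\nu$, $\hat\xi=\xi/g^4$ and $\hat\tau=\eta+\hat\xi$. By (17), $\hat\tau$ is comparable to $\eta(1+w)$, and $\tau\lesssim g^3\hat\tau$. Since $|\Theta|\lesssim1+w$, either hypothesis in (b) makes $\hat\tau$ as small as required, once $C$ is large. With $\hat\sigma=\nu(\delta\nu+2)$, Eq. (28) becomes

$$g^{-4}E=\hat\sigma^2\left[1-\tfrac12\kappa_0g^2\hat\sigma+O(g^4\hat\sigma^2)\right]+\hat e_0+\hat e_1\nu+O(\hat\tau|\nu|^2),$$

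$$\hat e_0=4c_0\hat\xi\,[1+O(\hat\tau)],\qquad \hat e_1=c_0\eta(\delta-\kappa_1g^2)+O(\hat\tau^2).$$

For $\operatorname{Re}\nu\ge0$ we have $|\hat\sigma|\ge2|\nu|$. Every zero in this half-plane thus obeys $|\nu|^2\lesssim\hat\tau(1+|\nu|^2)$, and so lies in the disk $|\nu|<\lambda_0$.

In that disk, the first term has only a double zero at the origin, and the remaining terms are $O(\hat\tau)$. Rouché's theorem and Cauchy's formula give, uniformly in $g$, a factorization

$$g^{-4}E=U(\nu)\,(\nu^2+\alpha_1\nu+\alpha_0).$$

Here $\alpha_0,\alpha_1$ are real and $O(\hat\tau)$, the function $U$ has no zeros, and

$$U(0)=4+O(\hat\tau),\qquad U'(0)=4(\delta-\kappa_0g^2)+O(\hat\tau).$$

Comparing the coefficients of $\nu^0$ and $\nu^1$, we find $\alpha_0=c_0\hat\xi\,[1+O(\hat\tau)]>0$ and

$$\frac{4\alpha_1}{c_0}=\eta(\delta-\kappa_1g^2)-4\hat\xi(\delta-\kappa_0g^2)+O(\hat\tau^2)=\eta\left[\Theta+O\big(\eta(1+w)^2\big)\right]. \tag{30}$$

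Both roots have negative real parts if $\alpha_1>0$, and positive real parts if $\alpha_1<0$. Together with section 3.3, this proves (b).

For fixed $k>\sqrt{\kappa_0}$, the coefficient $\alpha_1$ is analytic in $(\xi,\epsilon)$, and $\partial_\xi\alpha_1<0$ near the origin. It therefore changes sign on a single curve, where a pair of complex eigenvalues crosses the imaginary axis. By Eq. (30), on this curve

$$w=\frac{k^2-\kappa_1}{k^2-\kappa_0}+O(1/|\beta|),$$

which is Eq. (15).

Equation (30) also shows the relation to the model without filtering. At $\eta=0$, the pair is damped near $\gamma=1$ if $k^2<\kappa_0$, and grows if $k^2>\kappa_0$. Thus $\kappa_0^{-1/2}$ is the analytical counterpart of the numerical threshold $1.006$ of Refs. [3,4]. The filter adds damping when $k^2>\kappa_1$. By inequality (11), these two ranges overlap and together cover all $k$.

### 3.6 Merger of the boundaries at weak loss

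For large $k$, i.e., small $g$, all four zeros of $\sigma^2$ are close to the origin. The Weierstrass preparation theorem gives, for $|\lambda|\le\lambda_0$,

$$E=V(\lambda)\,(\lambda^4+p_1\lambda^3+p_2\lambda^2+p_3\lambda+p_4),$$

where $V$ has no zeros and all roots of the polynomial lie in the disk. At $\tau=0$ the polynomial is $\lambda^2(\lambda+2g/\delta)^2$. Hence $V(0)=1+O(g^2+\tau)$ and $V'(0)=O(g+\tau)$. For $\xi>0$, Eq. (29) then yields

$$\begin{aligned}p_1&=4g/\delta+O(\tau),& p_3&=c_0\epsilon\,[1+O(g^2+\tau)]+O(g\xi+\xi^2),\\ p_2&=4g^2/\delta^2+O(\tau),\qquad& p_4&=4c_0\xi\,[1+O(g^2+\tau)].\end{aligned}$$

By the Routh-Hurwitz criterion, all four roots have negative real parts if and only if all $p_j>0$ and

$$\frac{p_1p_4}{p_2p_3}+\frac{p_3}{p_1p_2}<1. \tag{31}$$

Suppose first that

$$\epsilon\lesssim g^3,\qquad \xi\lesssim g\epsilon. \tag{32}$$

Then all $p_j$ are positive, and the left-hand side of (31) equals

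$$\left(\frac{4\xi}{g\epsilon}+\frac{c_0\epsilon}{16g^3}\right)[1+O(g)]=\left(w+\frac{Nk^3}{4M|\beta|}\right)[1+O(1/k)]. \tag{33}$$

Condition (13) implies (32), and hence implies stability.

Conversely, suppose that no root has a positive real part. The polynomial is then a product of two real quadratics with nonnegative coefficients. This gives $p_j\ge0$ and $4p_4\le p_2^2$. The limiting form of (31) is $p_1p_2p_3\ge p_3^2+p_1^2p_4$, so that $p_3\le p_1p_2$ and $p_1p_4\le p_2p_3$. We use these inequalities in turn, together with (16).

- From $4p_4\le p_2^2$ we get $\xi\lesssim g^4+\epsilon^2$.
- From $p_3\le p_1p_2$ we then get $\epsilon\lesssim g(g^2+\epsilon)$, so $\epsilon\lesssim g^3$.
- From $p_1p_4\le p_2p_3$ we finally get $\xi\lesssim g(\epsilon+g\xi)$, so $\xi\lesssim g\epsilon$.

Thus (32) holds again, and expression (33) is at most 1. The left-hand side of (13) is therefore at most $1+O(1/k)$. This proves (c) and completes the proof of the theorem.

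## 4. Conclusion

We have proved that the parametrically driven diffractive-diffusive CGL equation and its isotropic version support asymptotically stable, fully localized 2D pulses. They do so in an open region of the $(\gamma,k,\beta)$ space that includes every detuning $k>0$. Weak filtering, even in only one direction, thus removes the need for strong loss found in the driven NLS equation.

For $k^2>\kappa_0$, the stability region of these pulses lies between the fold surface (12) and the Hopf surface (15). At weak loss it takes the asymptotic form

$$0<8|\beta|\sqrt{\gamma^2-\gamma_F^2}<1-\frac{Nk^3}{4M|\beta|},$$

so it closes when the filtering becomes too strong.

The analysis requires large anomalous dispersion, and the constants $C$ and $C'$ have not been evaluated. It therefore does not certify the particular examples computed in Ref. [1], such as the one with $\beta=-0.3$, nor does it treat the directly forced model of that work. At small $|\beta|$, the simulations of Ref. [1] show a right boundary of a different kind, beyond which the pulse stretches into a stripe. How that boundary connects to the surface (15) remains open.
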